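\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\W}{\mathcal W}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}

\title{Semirandom Planted Clique via Sampling and Thresholding:\\ Optimal Query Complexity and Matrix Multiplication Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how much of a graph has to be read in order to list-decode a planted $k$-clique when an adversary chooses all edges among the other $n-k$ vertices. For $\sqrt n\log n\le k\le n/\log n$ we show that $\Theta(n^2/k)$ edge queries are necessary and sufficient. The upper bound is attained in polynomial time, by thresholding correlations among a few sampled rows of the adjacency matrix. The algorithm succeeds for all $k\ge C\sqrt{n\log n}$ and runs in time $n^{\omega+o(1)}$, where the best previous bound was $n^{\omega+1/2}$. With current bounds on matrix multiplication, its running time is sublinear for $k\ge n^{5/9+\delta}$, and optimal up to a constant factor for $n^{2/3+\delta}\le k\le n/\log n$. We also show that, in a slightly smaller range of $k$, the query complexity stays the same if the adversary may delete edges leaving the clique.
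\end{abstract}

\section{Introduction}

Let $V$ be a set of $n$ vertices and $S\subseteq V$ an unknown subset of size $k$. A graph on $V$ is generated as follows. All pairs within $S$ are edges. Each pair in the cut between $S$ and $V\setminus S$ is an edge with probability $1/2$, independently. An adversary then inspects these choices and selects the edges within $V\setminus S$. This is the semirandom planted clique model of Charikar, Steinhardt, and Valiant \cite{CSV}, a version of the model of Feige and Kilian \cite{FK}. The adversary can plant further cliques that are indistinguishable from $S$. The task is therefore to output a list of about $n/k$ sets, one of which is $S$.

Most work on this problem concerns the smallest admissible $k$. Steinhardt \cite{Ste} showed that short lists are impossible for $k=o(\sqrt n)$. Semidefinite programming succeeds for $k$ of order $n^{2/3}$ \cite{CSV,MMT}, and sum-of-squares relaxations succeed for $k\ge n^{1/2+\varepsilon}$ in time $n^{O(1/\varepsilon)}$ \cite{BKS}. B{\l}asiok, Buhai, Kothari, and Steurer \cite{BBKS} reached $k\ge C\sqrt n\log^2n$ with an elegant test: multiply three rows of the adjacency matrix entrywise and threshold the correlation of the product with every other row. Guruswami and Wang \cite{GW} proved that this test works for $k\ge C\sqrt{n\log n}$. The resulting algorithm reads the entire graph. Its running time, $O(n^{\omega+1/2})$ with $\omega$ the exponent of matrix multiplication, is the best we know of for $k$ near $\sqrt n$.

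When the edges within $V\setminus S$ are random as well, most of the graph can be ignored. R\'acz and Schiffer \cite{RS} showed that the query complexity is then $n^2/k^2+n$, up to logarithmic factors, if computation is free. Mardia, Asi, and Chandrasekher \cite{MAC} asked whether the clique can be found in sublinear time and what the smallest possible running time is. They obtained time $(n/k)^3+n$, up to logarithmic factors, for $k\ge C\sqrt{n\log n}$. Their algorithm relies on vertex degrees, which the adversary can manipulate. To our knowledge, both questions, as well as the query complexity, have remained open in the semirandom model.

\medskip\noindent{\bf Contributions:}
We determine the query complexity of semirandom planted clique. It is $\Theta(n^2/k)$ for $\sqrt n\log n\le k\le n/\log n$, and within a factor $O(\log n)$ of this for $C\sqrt{n\log n}\le k\le n/400$. The lower bound holds for adaptive algorithms with unlimited computation and lists of exponential size. The upper bound is attained by an algorithm that we call sampled correlation thresholding (SCT). It runs in time $n^{\omega+o(1)}$, in sublinear time for $k\ge n^{5/9+\delta}$, and in optimal time for $n^{2/3+\delta}\le k\le n/\log n$. Here $\delta>0$ is an arbitrary constant.

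SCT uses the test of \cite{BBKS}, analyzed by the argument of \cite{GW,Woo}, but applies it to sampled rows only. This produces about $(n/k)^3$ small candidate sets. A set of $O(\log n)$ clique vertices can be completed to the whole clique \cite{DGP,MAC}, but completing every candidate would cost more than the algorithm of \cite{BBKS}. The new ingredient is a screening rule under which only $O(n/k)$ candidates are ever completed, each at cost $O(n+k\log n)$, whatever the adversary does. The rule rests on the absence of large bicliques in the cut, a fact used in \cite{Ste,BKS} to shorten a list after it has been computed.

We do not lower the clique size in \cite{GW}. For $k<n^{2/3}$ a gap remains between our running time and the lower bound.

\medskip\noindent{\bf Notation:}
The adjacency matrix $A$ has entries $+1$ for edges and on the diagonal, and $-1$ for non-edges. A query reveals one entry of $A$. Queries and arithmetic operations take unit time. We write $\log$ for the natural logarithm and set $m=n/k$. For $T\subseteq V$, let $\chi_T(j)=\prod_{u\in T}A_{uj}$. The common neighborhood of $W\subseteq V$ is
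\[
\Gamma(W)=\{v\in V: A_{wv}=1\text{ for all }w\in W\}.
\]
To \emph{scan} $v$ against $W$ is to read $A_{wv}$, $w\in W$, in a fixed order of $V$ until the first $-1$ appears or $W$ is exhausted. The number of entries read is $h_W(v)$, and $H(W)=\sum_{v\in V}h_W(v)$. The exponent of multiplying an $n\times n$ matrix by an $n\times\sqrt n$ matrix is $\omega'$. Numerical exponents use $\omega\le9/4$ \cite{OAI} and $\omega'=2$ \cite{Uzn}.

\section{The SCT algorithm}

The algorithm is given $n$, $k$, and a parameter $t\in\{2,3\}$. It uses
\begin{gather*}
L=\lceil200\log n\rceil,\qquad \ell=\lceil3\log_2n\rceil,\qquad \mu=10^4\,m\log n,\\
M=\lceil\mu\rceil,\qquad H_0=3n+1.2\,kL .
\end{gather*}

\noindent{\bf Step 1:} Independently for each vertex, put it in $R_0$ with probability $L/k$, in $R_1$ with probability $L/k$, and in neither set otherwise. Independently of this, put each vertex in $J$ with probability $\mu/k$. For every $T\subseteq R_0$ with $|T|=t$, compute
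\begin{equation}\label{eq:threshold}
W_T=\Big\{v\in R_1:\ \sum_{j\in J}\chi_T(j)A_{vj}\ge\mu/2\Big\}.
\end{equation}
The sets $W_T$ with $0.8L\le|W_T|\le1.2L$ form the family $\W$ of \emph{candidates}.

\medskip\noindent{\bf Step 2:} Set $U=\emptyset$. Draw a \emph{probe}, that is, $M$ independent uniform vertices $x_1,\dots,x_M$. Go through the candidates once, in any fixed order. A candidate $W$ \emph{passes} if
\begin{equation}\label{eq:screen}
|\{i:x_i\in\Gamma(W)\setminus U\}|\ge0.7\,\frac Mm
\qquad\text{and}\qquad
\sum_{i=1}^Mh_W(x_i)\le\frac{2MH_0}{n}.
\end{equation}
Whenever a candidate passes, carry out Step 3 for it before moving on.

\medskip\noindent{\bf Step 3:} \emph{Complete} $W$, that is, compute $\Gamma(W)$ by scanning every vertex against $W$. Add $\Gamma(W)$ to the output list if $|\Gamma(W)|=k$ and $|\Gamma(W)\setminus U|\ge k-2m\ell$. In either case, replace $U$ by $U\cup\Gamma(W)$ and draw a new probe.

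\medskip
We measure success as follows.

\begin{definition}\label{def:success}
A list of $k$-element subsets of $V$ has the list recovery property if

i. it contains $S$, and

ii. it has at most $n/(k-2m\ell)=\big(1+O(n\log n/k^2)\big)\,n/k$ members.
\end{definition}

The first condition in \eqref{eq:screen} makes each completion cover a constant fraction of $k$ new vertices, which limits the number of completions. The second condition limits the cost of each completion. False candidates cannot cause $S$ to be rejected, because each completed one covers fewer than $\ell$ vertices of $S$. The output sets are not checked to be cliques. Doing so would take an additional $O(nk)$ queries.

\medskip\noindent{\bf Assumptions for performance analysis:}
Throughout, $n$ exceeds an absolute constant and $C=10^8$. We have not optimized constants. The adversary has unlimited computational power and knows $S$ and the cut edges, but not the random choices of the algorithm. Probabilities refer to the cut edges and to these choices.

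\medskip\noindent{\bf Choice of $t$:}
A larger $t$ makes the test \eqref{eq:threshold} harder to deceive and more expensive to evaluate. The choice $t=3$ works in the whole range of $k$ that we consider. The choice $t=2$ is faster and works once $k$ is slightly above $n^{3/5}$.

\section{Adversarial edges outside the clique}

We begin with the model of the introduction, in which the cut edges are left untouched.

\begin{theorem}\label{thm:three}
Let $k^2\ge Cn\log n$ and fix $\varepsilon>0$. For every adversary, with probability at least $1-1/n$, SCT with $t=3$ outputs a list with the list recovery property, reads
\begin{equation}\label{eq:queries}
O\big(mn+n\log n+m^3\log^2n\big)
\end{equation}
distinct entries of $A$, all in the $O(m\log n)$ rows indexed by $R_0\cup R_1$, and takes time
\[
O\big((m\log n)^{2\omega+\varepsilon}+mn+n\log n\big).
\]
\end{theorem}

Since $m\log n\le\sqrt{n\log n}$, the running time is always at most $n^{\omega+o(1)}\le n^{9/4+o(1)}$. This saves a factor $n^{1/2-o(1)}$ over \cite{BBKS} at the clique size reached in \cite{GW}. For $k\ge n^{5/9+\delta}$ the running time is polynomially smaller than the input size $n^2$. The rows $R_0\cup R_1$ are chosen without looking at the graph, so SCT can also be run with $O(mn\log n)$ nonadaptive queries. For larger cliques, pairs can replace triples.

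\begin{theorem}\label{thm:two}
Let $k^5\ge Cn^3\log n$ and fix $\varepsilon>0$. Then the conclusions of Theorem~\ref{thm:three} hold for SCT with $t=2$, with running time
\[
O\big((m\log n)^{2\omega'+\varepsilon}+mn+n\log n\big).
\]
\end{theorem}

With $\omega'=2$, this is $O(n^2/k)$ for $n^{2/3+\delta}\le k\le n/\log n$. In that range the time is dominated by the scans in Step 3.

\section{Edge deletions}

In the original model of Feige and Kilian \cite{FK}, the adversary may also delete any of the cut edges. Our analysis of the test \eqref{eq:threshold} does not survive such deletions. Steps 2 and 3 do, because their analysis needs only upper bounds on the number of cut edges in various sets. We may therefore replace the test by exhaustive search within the sample.

\begin{theorem}\label{thm:del}
Let $k^2\ge Cn\log n$, and allow the adversary to delete arbitrary cut edges. Run SCT with $\W$ consisting of all subsets of $R_1$ of size between $0.8L$ and $1.2L$, and with $M=\lceil300\,mL\log n\rceil$. With probability at least $1-1/n$, the output has the list recovery property and the algorithm reads $O(mn+n\log n+m^3\log^3n)$ distinct entries of $A$, in time $n^{O(\log n)}$.
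\end{theorem}

For $\sqrt n\log^{3/2}n\le k\le n/\log n$ the number of queries is again $O(n^2/k)$. Unlike Theorems~\ref{thm:three} and \ref{thm:two}, this result does not give a polynomial-time algorithm.

\section{Minimum number of queries}

The lower bound uses an adversary that fills the graph with disjoint $k$-cliques and leaves all other pairs random. This is the standard example showing that lists of size about $n/k$ are needed \cite{BBKS}. Mazumdar and Saha \cite{MS} proved a bound of the same order for recovering an entire clustering from noisy queries. We need a version that applies to long lists.

\begin{theorem}\label{thm:lower}
Let $2\le k\le n/400$. Suppose that a randomized adaptive algorithm makes at most $Q$ queries and outputs at most $2^k$ sets. Suppose further that, for every $S$ and every adversary without deletions, its output contains $S$ with probability at least $1/2$. Then
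\[
Q\ge\frac{n^2}{6400\,k}.
\]
\end{theorem}

Stopping SCT when it exceeds the stated resource bounds turns these into worst-case bounds. Comparing Theorem~\ref{thm:lower} with Theorems~\ref{thm:three}--\ref{thm:del} then gives the following.

\begin{corollary}
Consider list-decoding the semirandom planted clique with lists of size $O(n/k)$.

i. For $\sqrt n\log n\le k\le n/\log n$, the query complexity is $\Theta(n^2/k)$, and it is attained in polynomial time.

ii. For fixed $\delta>0$ and $n^{2/3+\delta}\le k\le n/\log n$, the time complexity is $\Theta(n^2/k)$.

iii. With deletions, the query complexity is $\Theta(n^2/k)$ for $\sqrt n\log^{3/2}n\le k\le n/\log n$.
\end{corollary}

In the fully random model, about $n$ queries suffice throughout this range \cite{RS}, so the adversary raises the query complexity by a factor of about $n/k$. In that model there is also evidence that efficient algorithms need polynomially more queries than inefficient ones when $k$ is near $\sqrt n$ \cite{MAC}. Part i shows that the semirandom model has no such gap.

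\appendix

\section{Analysis of Steps 2 and 3}

We use the Chernoff bounds in the following form. If $Y$ is a sum of independent $[0,1]$-valued random variables and $0<\eta\le1$, then
\[
\Prob[Y\ge(1+\eta)\nu]\le e^{-\eta^2\nu/3}\ \text{ for }\nu\ge\E Y,\qquad
\Prob[Y\le(1-\eta)\nu]\le e^{-\eta^2\nu/2}\ \text{ for }\nu\le\E Y.
\]
In Appendices A--C we assume $k^2\ge Cn\log n$. For large $n$ this also follows from the hypothesis of Theorem~\ref{thm:two}. It implies
\[
\mu\le k,\qquad \ell\le0.05k,\qquad 2m\ell\le0.2k,\qquad 2.4L\le k/2 .
\]
Note also that $0.8L\ge2\ell$.

\begin{lemma}\label{lem:regular}
With probability $1-O(n^{-2})$ the following hold, with or without deletions.

(a) There are no $\ell$ vertices in $S$ and $\ell$ vertices outside $S$ with all $\ell^2$ edges between them present. Every $v\notin S$ has at most $0.55k$ neighbors in $S$.

(b) For $i=0,1$, we have $|R_i|\le2mL$ and $0.8L\le|S\cap R_i|\le1.2L$.

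(c) Every $v\notin S$ has fewer than $0.8L$ neighbors in $S\cap R_1$.

(d) $H(S\cap R_1)\le H_0$.
\end{lemma}

\begin{proof}
Deleting cut edges preserves all four properties, so consider the cut before deletions.

The first claim in (a) fails with probability at most $n^{2\ell}2^{-\ell^2}\le n^{-\ell}$. By Hoeffding's inequality, the second fails with probability at most $ne^{-k/200}$. The sizes in (b) are binomial with means $mL$ and $L$, so (b) fails with probability $O(e^{-L/75})$. The count in (c) is binomial with mean $L/2$, so (c) fails with probability at most $ne^{-0.06L}$.

For (d), condition on a set $R_1$ satisfying (b). The vertices of $S$ contribute at most $1.2kL$ to $H(S\cap R_1)$. The contributions of the other vertices are independent, and each is dominated by a geometric variable of mean $2$. Their sum exceeds $3n$ with probability at most $\Prob[\mathrm{Bin}(3n,1/2)<n]\le e^{-n/6}$.
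\end{proof}

The next lemma shows that a candidate with a large common neighborhood either yields $S$ exactly or hardly affects it.

\begin{lemma}\label{lem:dichotomy}
Assume (a) and (c). Let $W\subseteq R_1$ satisfy $|W|\ge0.8L$.

i. If $W\subseteq S$, then $\Gamma(W)=S$.

ii. If $W\not\subseteq S$ and $|\Gamma(W)|>0.6k$, then $|\Gamma(W)\cap S|<\ell$.
\end{lemma}

\begin{proof}
If $W\subseteq S$, then $\Gamma(W)\supseteq S$, and (c) excludes every other vertex.

Now let $W\not\subseteq S$ and $|\Gamma(W)|>0.6k$. Since $W$ contains a vertex outside $S$, (a) gives $|\Gamma(W)\cap S|\le0.55k$. Hence $|\Gamma(W)\setminus S|>0.05k\ge\ell$. All edges between $W\cap S$ and $\Gamma(W)\setminus S$ are present, so (a) forces $|W\cap S|<\ell$. It follows that $|W\setminus S|\ge\ell$. All edges between $W\setminus S$ and $\Gamma(W)\cap S$ are present as well, and (a) now gives $|\Gamma(W)\cap S|<\ell$.
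\end{proof}

\begin{lemma}\label{lem:screen}
Fix a graph and a set $R_1$ satisfying (a)--(d). Let $\W$ be any family of subsets of $R_1$, with sizes in $[0.8L,1.2L]$, that contains $S\cap R_1$. With probability at least
\[
1-6n|\W|e^{-M/(180m)}
\]
over the probes, Steps 2 and 3 output a list with the list recovery property, read
\[
O(m^2LM+mn+n\log n)
\]
distinct entries of $A$, all in rows indexed by $R_1$, and take time $O(|\W|LM+mM+mn+n\log n)$.
\end{lemma}

\begin{proof}
The set $U$ does not change while a probe is in use, and the probe is drawn after $U$ has been determined. Call a probe \emph{accurate} if both of the following hold for all $W\in\W$:
\begin{itemize}
\item if $W$ satisfies \eqref{eq:screen}, then $|\Gamma(W)\setminus U|>0.6k$ and $H(W)<4H_0$;
\item if $|\Gamma(W)\setminus U|\ge0.8k$ and $H(W)\le H_0$, then $W$ satisfies \eqref{eq:screen}.
\end{itemize}

Fix $U$ and $W$. The count in the first condition of \eqref{eq:screen} is binomial with mean $M|\Gamma(W)\setminus U|/n$. If $|\Gamma(W)\setminus U|\le0.6k$, this condition holds with probability at most $e^{-M/(180m)}$. If $|\Gamma(W)\setminus U|\ge0.8k$, it fails with probability at most $e^{-M/(160m)}$.

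For the second condition, the variables $h_W(x_i)/(1.2L)$ lie in $[0,1]$. Their sum has mean $\nu H(W)/H_0$, where
\[
\nu=\frac{MH_0}{1.2Ln}\ge\frac Mm ,
\]
and the condition says that the sum is at most $2\nu$. If $H(W)\le H_0$, it fails with probability at most $e^{-\nu/3}$. If $H(W)\ge4H_0$, it holds with probability at most $e^{-\nu/2}$.

Thus, conditionally on the past, a probe is inaccurate with probability at most $2|\W|e^{-M/(180m)}$. With the probability claimed, the first $\lfloor2m\rfloor+1\le3n$ probes are all accurate. Assume this. Each completion made under these probes adds more than $0.6k$ vertices to $U$. There are therefore at most $\lfloor2m\rfloor$ completions, and no further probe is drawn.

By Lemma~\ref{lem:dichotomy}, every completed candidate $W$ has either $\Gamma(W)=S$ or $|\Gamma(W)\cap S|<\ell$. Until the first completion with $\Gamma(W)=S$, we thus have
\begin{equation}\label{eq:uncovered}
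|S\setminus U|\ge k-2m\ell\ge0.8k .
\end{equation}
Such a completion does occur. Indeed, if none has occurred when the candidate $S\cap R_1$ is reached, then this candidate passes by Lemma~\ref{lem:dichotomy}.i, \eqref{eq:uncovered}, and (d). At the first such completion, \eqref{eq:uncovered} shows that $S$ is added to the list. Every listed set adds at least $k-2m\ell$ vertices to $U$, so at most $n/(k-2m\ell)$ sets are listed.

Step 2 reads only entries between $R_1$ and the probes. There are at most $(2m+1)\cdot2mL\cdot M$ of these. Drawing the probes takes time $O(mM)$, and screening one candidate takes time $O(LM)$. Each of the at most $2m$ completions takes $O(H_0)=O(n+k\log n)$ queries and time. The stated bounds follow.
\end{proof}

\section{Analysis of Step 1}

Here there are no deletions. The first lemma, and its proof, are due to Guruswami and Wang \cite{GW}, who adapted an argument of Wootters \cite{Woo}. We give the proof because we need the result for sampled columns and with a smaller failure probability.

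\begin{lemma}\label{lem:few}
Let $J'\subseteq V\setminus S$ be fixed, with $|J'|\le D:=2\mu m$, and let $r=\lceil256m^2\rceil$. With probability at least $1-n^{-2}$, for every $w\in[-1,1]^{J'}$ there are fewer than $r$ sets $T\subseteq S$ of size $t$ with
\[
\sum_{j\in J'}\chi_T(j)w_j\ge\mu/4 .
\]
\end{lemma}

\begin{proof}
We may assume $r\le\binom kt$ and $J'\ne\emptyset$. Let $\F$ range over the families of $r$ distinct $t$-subsets of $S$, and put
\[
y_\F(j)=\sum_{T\in\F}\chi_T(j),\qquad Z=\max_\F\sum_{j\in J'}|y_\F(j)| .
\]
If the conclusion fails for some $w$, then summing over $r$ offending sets gives $Z\ge r\mu/4$. It thus suffices to show that $Z<r\mu/4$.

The columns $(A_{uj})_{u\in S}$, $j\in J'$, are independent and uniform on $\{\pm1\}^S$. For fixed $j$ the variables $\chi_T(j)$ are orthonormal, so $\E|y_\F(j)|\le\sqrt r$. Let $\sigma_j$ be independent uniform signs. We apply symmetrization and then the contraction principle, which states that $\E\max_y\sum_j\sigma_j|y_j|\le\E\max_y\sum_j\sigma_jy_j$ for any finite set of vectors $y$ \cite[Ch.~11]{BLM}. This gives
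\begin{align*}
\E Z&\le D\sqrt r+2\,\E\max_\F\sum_{j\in J'}\sigma_j|y_\F(j)|
\le D\sqrt r+2\,\E\max_\F\sum_{j\in J'}\sigma_jy_\F(j)\\
&\le D\sqrt r+2r\,\E\max_T\sum_{j\in J'}\sigma_j\chi_T(j)
\le D\sqrt r+2r\sqrt{6D\log n}.
\end{align*}
In the last step, conditionally on the columns, the maximum is over at most $n^3$ sums of at most $D$ independent signs.

Changing one column changes $Z$ by at most $r$. By McDiarmid's inequality, $Z\le\E Z+r\sqrt{D\log n}$ with probability at least $1-n^{-2}$. On this event,
\[
Z\le D\sqrt r+6r\sqrt{D\log n}.
\]
Since $\sqrt r\ge16m=8D/\mu$, the first term is at most $r\mu/8$. Since $D\log n=\mu^2/5000$, the second is less than $r\mu/8$.
\end{proof}

\begin{lemma}\label{lem:capture}
If $k^{t+3}\ge Cn^3\log n$, then with probability $1-O(n^{-2})$ we have $|J|\le2\mu m$ and $S\cap R_1\in\W$.
\end{lemma}

\begin{proof}
The sizes $|J|$ and $|J\cap S|$ are binomial with means $\mu m$ and $\mu$. Except with probability $O(e^{-\mu/300})$, we have $|J|\le D=2\mu m$ and $0.9\mu\le|J\cap S|\le1.1\mu$. Condition on such a $J$. For $T\subseteq S$, the correlation in \eqref{eq:threshold} splits as
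\begin{equation}\label{eq:split}
\sum_{j\in J\cap S}A_{vj}+\sum_{j\in J\setminus S}\chi_T(j)A_{vj}.
\end{equation}

For $v\in S\setminus T$, the first sum is at least $0.9\mu$. The second is a sum of at most $D$ independent uniform signs, so it is below $-0.4\mu$ with probability at most $e^{-0.08\mu^2/D}=n^{-400}$. By a union bound we may assume that \eqref{eq:split} is at least $\mu/2$ for all $t$-subsets $T\subseteq S$ and all $v\in S\setminus T$.

For $v\notin S$, the first sum does not depend on $T$ and consists of at most $1.1\mu$ independent uniform signs. It exceeds $\mu/4$ with probability at most $e^{-\mu/36}$, and we may assume that this happens for no $v$. We may also assume the conclusion of Lemma~\ref{lem:few} for $J'=J\setminus S$. That conclusion holds for every $w$, in particular for $w=(A_{vj})_{j\in J'}$, however the adversary chose this row. Hence, for each $v\notin S$, the quantity \eqref{eq:split} reaches $\mu/2$ for fewer than $r$ sets $T\subseteq S$.

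Call a $t$-subset $T\subseteq S$ \emph{spoiled} if \eqref{eq:split} reaches $\mu/2$ for some $v\in R_1\setminus S$. Assume (b) of Lemma~\ref{lem:regular}. The hypothesis reads $k^t\ge Cm^3\log n$, so the number of spoiled sets is at most
\[
2mLr\le2\cdot201\cdot257\,m^3\log n\le\frac12\cdot\frac{k^t}{216}\le\frac12\binom{\lceil k/2\rceil}{t}.
\]

Now condition on $A$, $J$, $R_1$, $|R_0|$, and $|S\cap R_0|$. This determines the spoiled sets, and $S\cap R_0$ is a uniform subset of $S\setminus R_1$ of the given size. Reveal its elements in random order, in blocks of $t$. Given the earlier blocks, each block is a uniform $t$-subset of a set of at least $k-2.4L\ge k/2$ vertices. It is therefore spoiled with probability at most $1/2$. There are at least $50\log n$ blocks, so some block $T$ is unspoiled except with probability $2^{-50\log n}$.

This $T$ is disjoint from $R_1$. Thus $W_T$ contains every vertex of $S\cap R_1$ and no other vertex. By (b), it is a candidate.
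\end{proof}

\section{Proofs of Theorems \ref{thm:three}--\ref{thm:del}}

\begin{proof}[Proof of Theorems~\ref{thm:three} and \ref{thm:two}]
In both cases $k^{t+3}\ge Cn^3\log n$. The events of Lemmas~\ref{lem:regular} and \ref{lem:capture} therefore hold with probability $1-O(n^{-2})$. Condition on the graph and on Step 1, and apply Lemma~\ref{lem:screen}. Since $|\W|\le n^3$ and $M/m\ge10^4\log n$, its failure probability is $O(n^{-50})$. This proves the list recovery property.

Step 1 reads the entries between $R_0\cup R_1$ and $J$. There are $O(mL\cdot\mu m)=O(m^3\log^2n)$ of them. Adding the count in Lemma~\ref{lem:screen} gives \eqref{eq:queries}.

For the running time, put $N=m\log n$. Then $|R_0|$, $|R_1|$, and $M$ are $O(N)$, and $|J|=O(N^2)$. Sampling takes time $O(n)$. We obtain all correlations from one matrix product, grouping indices as in \cite{NP}. The left factor has a row $(A_{u_1j}A_{u_2j})_{j\in J}$ for each pair $\{u_1,u_2\}\subseteq R_0$.
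\begin{itemize}
\item For $t=3$, the right factor has a column $(A_{u_3j}A_{vj})_{j\in J}$ for each $(u_3,v)\in R_0\times R_1$. All three dimensions are $O(N^2)$, so the product takes time $O(N^{2\omega+\varepsilon})$.
\item For $t=2$, the right factor has a column $(A_{vj})_{j\in J}$ for each $v\in R_1$. The dimensions are $O(N^2)$, $O(N^2)$, and $O(N)$, so the product takes time $O(N^{2\omega'+\varepsilon})$.
\end{itemize}
Forming the factors and reading off the sets $W_T$ takes time $O(N^4)$.

Finally, $|\W|=O(N^3)$, so Steps 2 and 3 take time $O(N^4\log n+mn+n\log n)$. If $N^\varepsilon\ge\log n$, the term $N^4\log n$ is absorbed by the bound on the matrix product, because $\omega,\omega'\ge2$. Otherwise this term is polylogarithmic in $n$ and is absorbed by $mn$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:del}]
Lemma~\ref{lem:regular} allows deletions, and its part (b) gives $S\cap R_1\in\W$. We have $|\W|\le n^{1.2L+1}$ and $e^{-M/(180m)}\le n^{-5L/3}$. The failure probability in Lemma~\ref{lem:screen} is thus $O(n^{-2})$. That lemma gives the list recovery property, the running time, and the number of queries, since $m^2LM=O(m^3\log^3n)$.
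\end{proof}

\section{Proof of Theorem \ref{thm:lower}}

Let $g=\lfloor n/k\rfloor\ge400$ and $h=\lceil g/4\rceil\ge100$. Suppose that the algorithm makes at most $Q_0=\lfloor h^2k/100\rfloor$ queries, and note that $Q_0\ge hk$. We derive a contradiction. This suffices, because $g\ge n/(2k)$ gives $h^2k/100\ge n^2/(6400k)$.

Choose disjoint $k$-sets $S_1,\dots,S_g$ uniformly at random, and an independent uniform sign $\xi_{uv}$ for each pair of vertices. Set $A_{uv}=1$ if $u$ and $v$ lie in the same $S_i$, and $A_{uv}=\xi_{uv}$ otherwise. Conditionally on any one $S_i$, this is an instance of the model with planted clique $S_i$ and a randomized adversary. The expected number of sets $S_i$ in the output is therefore at least $g/2$. Consequently, with probability at least $1/3$, the output contains at least $h$ of them.

Fix $I\subseteq\{1,\dots,g\}$ with $|I|=h$. We bound the probability that the output contains $S_i$ for all $i\in I$. Condition on the random choices of the algorithm, on the signs $\xi$, on the sets $S_i$ with $i\notin I$, and on $Y=\bigcup_{i\in I}S_i$. The ordered partition $(S_i)_{i\in I}$ of $Y$ is then uniform among
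\[
\frac{(hk)!}{(k!)^h}\ge\Big(\frac he\Big)^{hk}
\]
possibilities.

Call a query $\{u,v\}\subseteq Y$ \emph{revealing} if $u$ and $v$ lie in the same $S_i$ and are not connected by a path of earlier revealing queries. The revealing queries form a forest on $Y$, so there are at most $hk$ of them.

The set of times at which revealing queries occur determines the whole run. Indeed, a query inside $Y$ has answer $1$ if it is revealing or if its endpoints are already connected. Otherwise its endpoints lie in different cliques and the answer is $\xi_{uv}$. The answers to all other queries are fixed by the conditioning. The number of possible output lists is thus at most
\[
\sum_{i\le hk}\binom{Q_0}{i}\le\Big(\frac{eQ_0}{hk}\Big)^{hk}\le\Big(\frac{eh}{100}\Big)^{hk}.
\]
A list of at most $2^k$ sets contains all parts of at most $2^{kh}$ ordered partitions. The probability in question is therefore at most
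\[
\Big(\frac{eh}{100}\Big)^{hk}\,2^{kh}\,\Big(\frac eh\Big)^{hk}=\Big(\frac{2e^2}{100}\Big)^{hk}\le6^{-hk}.
\]

There are at most $2^g\le16^h$ choices of $I$. Hence the output contains at least $h$ of the cliques with probability at most $(16\cdot6^{-k})^h\le(4/9)^{100}<1/3$. This is the desired contradiction. \qed

\end{document}
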